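\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\fb}{\hfill$\square$}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Unitary Hamiltonians for birational canonical transformations and Weyl group actions without $q$-commuting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Hasegawa realized the quantized B\"acklund transformations of discrete Painlev\'e equations as adjoint actions of Hamiltonians. We extend his theorem in two directions. At the self-dual Planck constant we construct a unitary Hamiltonian for every positive birational canonical transformation of a torus of any dimension. No factorization into elementary maps is assumed, and the Hamiltonians form a faithful projective representation of the whole group. For generic $q$ we prove that Hasegawa's Hamiltonians define a Weyl group action whenever the letters satisfy inhomogeneous $q$-Serre relations. This contains the actions of both Hasegawa and Kuroki.

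\section{Introduction}

Fix a symmetrizable generalized Cartan matrix $[a_{ij}]_{i,j\in I}$ with Weyl group $W$. In type $A_l^{(1)}$, $l\geq2$, take central letters $a_i$ and letters $F_i$ with $F_iF_{i+1}=q^{-1}F_{i+1}F_i$, all other pairs commuting. Put
\begin{equation}
\Psi(a,F)=\prod_{r\geq0}\frac{(1+q^{r+1}F)(1+q^rF^{-1})}{(1+aq^{r+1}F)(1+aq^rF^{-1})},
\label{eq:Psi}
\end{equation}
and let $\rho_i$ commute with the $F_j$ and conjugate $a_j$ to $a_ja_i^{-a_{ij}}$.

\begin{thm}[Hasegawa \cite{H}]\label{thm:H}
The Hamiltonians $S_i=\Psi(a_i,F_i)\rho_i$ obey the braid relations. Their adjoint actions $s_i$ define an action of $W$ on the skew field of the letters, with
$$
s_i(F_{i+1})=F_{i+1}\frac{a_i+F_i}{1+a_iF_i},\qquad
s_i(F_{i-1})=\frac{1+a_iF_i}{a_i+F_i}F_{i-1}.
$$
\end{thm}

This quantizes the action of \cite{KNY} by means of an identity from \cite{FV}. The other Cartan matrices and the $q$-Painlev\'e VI equation are also treated in \cite{H}.

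The construction has two special features. Each transformation is a product of factors whose Hamiltonians depend on one letter, and the letters $q$-commute. The first feature remains in the cluster theory. Fock and Goncharov \cite{FG} attach a unitary operator to a \emph{sequence of mutations} by multiplying Faddeev's dilogarithms \cite{F}; see \cite{KN} for the resulting identities and \cite{BGM} for Painlev\'e equations. In dimension two, every birational canonical map over $\C$ factors into elementary ones \cite{Bl}. In higher dimension, there are Weyl group actions on cluster varieties which are not given by the mutations of the cluster structure \cite{GS}. Kontsevich's conjecture \cite[Section 6.1]{Ko} concerns arbitrary birational maps, but it asks for automorphisms of a skew field rather than for Hamiltonians.

Our main result removes the first feature at the self-dual Planck constant $\hbar=2\pi$ (Section \ref{sec:sd}, Theorem \ref{thm:main}). In every dimension, the whole group of positive birational canonical transformations acts projectively by unitary operators on $L^2(\R^n)$. This group contains all real birational maps which preserve the symbol $\sum\{x_j,y_j\}$ in $K_2$. The Hamiltonian is defined by a single integral attached to the map itself (Section \ref{sec:proof}).

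The second feature was relaxed by Kuroki \cite{Ku}. He uses powers of letters satisfying the $q$-Serre relations, and recovers Hasegawa's action from them. We show that the function (\ref{eq:Psi}) itself works under the more general inhomogeneous $q$-Serre relations, for every symmetrizable Cartan matrix (Section \ref{sec:gen}, Theorem \ref{thm:gen}). Kuroki's action is the homogeneous case. Section \ref{sec:P} returns to Painlev\'e equations and says what is left open.

\section{Quantizing birational maps: the self-dual case}\label{sec:sd}

In this section and the next, $i=\sqrt{-1}$. On $L^2(\R^n)$ put $X_j=e^{s_j}$ and $Y_j=e^{-i\hbar\partial/\partial s_j}$, so that $X_jY_j=qY_jX_j$ with $q=e^{i\hbar}$. We take $\hbar=2\pi$, the fixed point of the duality $\hbar\mapsto4\pi^2/\hbar$. Then $q=1$ and $q^{1/2}=-1$. The logarithms of the letters satisfy the canonical commutation relations, while the letters themselves commute on the dense invariant subspace
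$$
\cD=\mathrm{span}\{e^{-s\cdot s/4\pi+\lambda\cdot s}:\lambda\in\C^n\}.
$$
Since $X^aY^b$ shifts $\lambda$ by $a+ib$, Laurent polynomials act faithfully on $\cD$. Each monomial is, up to sign, a positive self-adjoint operator. The space $\cD$ is a core for it, being stable under the imaginary powers of that positive operator.

Let $T=(\C^\times)^{2n}$ have coordinates $x_j=e^{\xi_j}$, $y_j=e^{\eta_j}$. Write $\xi=s+i\theta$, $\eta=p+i\varphi$ and
$$
\omega=\sum_j d\xi_j\wedge d\eta_j,\qquad \Omega=\omega^n .
$$
We use the line bundle $\cL$ of the symbol $\sum\{x_j,y_j\}$, due to Bloch, Beilinson and Deligne \cite{D}. Its sections, connection and norm are given by
\begin{gather*}
f(\xi-2\pi ik,\eta+2\pi il)=e^{k\cdot\eta}f(\xi,\eta)\qquad(k,l\in\Z^n),\\
\nabla=d+\frac{\xi\cdot d\eta}{2\pi i},\qquad \|f\|=|f|\,e^{\theta\cdot p/2\pi}.
\end{gather*}
The curvature is $\omega/2\pi i$. The formula $f^*(\xi,\eta)=\overline{f(\bar\xi,\bar\eta)}$ takes sections of $\cL$ to sections of $\cL^{-1}$, and respects connections and norms.

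Let $\phi:T\dashrightarrow T$ be a birational map defined over $\R$ with $\phi^*\omega=\omega$. Choose a real Zariski open set $U=\{h_1\cdots h_l\neq0\}\subset\C^{2n}$, contained in $T$, on which $\phi$ is an open embedding. Here the $h_j$ are irreducible and pairwise non-proportional, so the forms $d\log h_j/2\pi i$ are a basis of $H^1(U,\R)$. The connection on $\mathrm{Hom}(\cL,\phi^*\cL)$ over $U$ is flat. We call $\phi$ \emph{positive} if its monodromy lies in $\R_{>0}$. This does not depend on $U$, and the positive maps form a group $G$.

\medskip
{\bf Remark}\quad The monodromies around divisors are the tame symbols of $\sum\{x_j\circ\phi,y_j\circ\phi\}-\sum\{x_j,y_j\}$, see \cite{D}. Loops around the boundary divisors of a smooth compactification generate $H_1(U,\Z)$. So positivity means that these tame symbols are positive constants. \fb
\medskip

Taking the real logarithm of the monodromy, we see that $\phi$ is positive if and only if there is a holomorphic isomorphism $g:\cL\to\phi^*\cL$ on $U$ with
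\begin{equation}
\nabla g=\Big(\frac1{2\pi i}\sum_jt_j\,d\log h_j\Big)g,\qquad t_j\in\R .
\label{eq:g}
\end{equation}
Such a $g$ is unique up to a constant factor. The form $d\log(gg^*)$ is again a real combination of the $d\log h_j/2\pi i$. Its periods are real and lie in $2\pi i\Z$, so it vanishes and $gg^*$ is constant. Pairs $(\phi,g)$ compose in the obvious way. Let $\tilde G$ be the group of pairs with $gg^*=1$.

\medskip
{\bf Example}\quad The following pairs satisfy (\ref{eq:g}), by direct computation.

(a) For $u=(u',u'')\in\R^{2n}$, the translation which acts on sections by
\begin{equation}
(\tau_uf)(\xi,\eta)=e^{-u''\cdot\xi/2\pi i}f(\xi-u',\eta-u'').
\label{eq:tau}
\end{equation}

(b) The monomial maps
$$
(x_j,y_j)\mapsto(y_j,x_j^{-1}),\qquad y_j\mapsto-x_jy_j,\qquad (y_j,y_k)\mapsto(x_ky_j,x_jy_k),
$$
with $g=e^{\xi_j\eta_j/2\pi i}$, $e^{-\xi_j^2/4\pi i}$ and $e^{-\xi_j\xi_k/2\pi i}$ respectively.

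(c) For $c>0$, the mutation $y_1\mapsto y_1(1-cx_1)$, with $g=\Phi(\xi_1+\log c)$ and
$$
\Phi(\xi)=\exp\frac i{2\pi}\big(\mathrm{Li}_2(e^\xi)+\xi\log(1-e^\xi)\big).
$$
This is Faddeev's dilogarithm at the self-dual point \cite{GK}. The minus signs in (b) and (c) are the value of $q^{1/2}$. \fb

\begin{thm}\label{thm:main}
For every $n$, the map $\tilde G\to G$ is surjective with kernel $U(1)$. There is a unitary representation $(\phi,g)\mapsto S_{\phi,g}$ of $\tilde G$ on $L^2(\R^n)$, with $U(1)$ acting by scalars, which has the following properties.
\begin{enumerate}
\item[(i)] If $(x^ay^b)\circ\phi=Q/P$ with Laurent polynomials $P,Q$, then
\begin{equation}
X^aY^b\,S_{\phi,g}\,P(X,Y)\psi=S_{\phi,g}\,Q(X,Y)\psi\qquad(\psi\in\cD).
\label{eq:Ad}
\end{equation}
\item[(ii)] The translations (a) act by the Weyl operators, and the maps (b) by metaplectic operators. The mutation (c) acts as multiplication by $\Phi(s_1+\log c)$.
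\item[(iii)] The resulting projective representation of $G$ is faithful and irreducible.
\end{enumerate}
\end{thm}

Formula (\ref{eq:Ad}) says that $S_{\phi,g}^{-1}$ is a Hamiltonian for the substitution $\phi$, in the sense of Theorem \ref{thm:H}.

\section{Construction of the Hamiltonians}\label{sec:proof}

We realize $L^2(\R^n)$ as the middle $\bar\partial$-cohomology of $\cL$, and the inner product as a Serre pairing. That pairing is an integral which birational maps preserve. Cohomological models of Heisenberg representations are classical \cite{Sa}, and a relation between $\hbar=2\pi$ and $K_2$ appears in \cite{DKS}. Lemma \ref{lem:key} is an analytic counterpart of the proof of birational invariance of coherent cohomology by correspondences \cite{CR}.

Give $T$ its flat metric and put $r=e^{|(s,p)|}$. Below, a \emph{form} is an $\cL$-valued $(0,n)$-form with measurable coefficients, and \emph{closed} means $\bar\partial$-closed as a current. Let $\cZ$ be the space of closed forms with $\int_T\|\alpha\|r^\delta<\infty$ for some $\delta>0$. Let $\cZ_0$ consist of the smooth closed forms with $\|\alpha\|=O(r^{-N})$ for all $N$.

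Extend $*$ antilinearly to forms, fixing $d\bar\xi_j$ and $d\bar\eta_j$. It commutes with $\bar\partial$. Put
$$
[\alpha,\beta]=\kappa\int_T\alpha\wedge\beta^*\wedge\Omega,\qquad
(I\alpha)(\xi)=\int_{\{\xi\}\times(\C^\times)^n}\alpha\wedge d\eta_1\wedge\cdots\wedge d\eta_n ,
$$
with a constant $\kappa$ fixed in Lemma \ref{lem:V}. For a pair $(\phi,g)$, let $\phi_*\alpha$ be the form $g\alpha$ transported from $U$ to $\phi(U)$. The Hamiltonian will be
\begin{equation}
S_{\phi,g}:\ I\alpha|_{\R^n}\longmapsto I(\phi_*\alpha)|_{\R^n}\qquad(\alpha\in\cZ_0).
\label{eq:S}
\end{equation}

\begin{lem}\label{lem:g}
The function $\log\|g\|$ is bounded on $U$.
\end{lem}

{\it Proof.} Put $\varrho(f,f')=\log|f'|\,d\arg f-\log|f|\,d\arg f'$, which is bimultiplicative and alternating. A section of $\cL$ which is parallel along a path satisfies $2\pi\,d\log\|f\|=\sum\varrho(x_j,y_j)$ there. So (\ref{eq:g}) gives
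$$
2\pi\,d\log\|g\|=\sum\varrho(x_j\circ\phi,y_j\circ\phi)-\sum\varrho(x_j,y_j)+\sum\varrho(h_j,e^{t_j}).
$$
Take a smooth compactification of $U$ with normal crossing boundary, locally $z_1\cdots z_k=0$. Each function in the last formula is locally a monomial in the $z_a$ times the exponential of a holomorphic function. Expanding, and expanding $\phi^*\omega-\omega$ in the same way, we get
\begin{align*}
2\pi\,d\log\|g\|&=\sum_{a<b}n_{ab}\,\varrho(z_a,z_b)+\sum_a\varrho(z_a,e^{w_a})+(\text{smooth}),\\
0&=\sum_{a<b}n_{ab}\frac{dz_a}{z_a}\wedge\frac{dz_b}{z_b}+\sum_a\frac{dz_a}{z_a}\wedge dw_a+(\text{holomorphic}),
\end{align*}
with the same integers $n_{ab}$ and holomorphic functions $w_a$. Residues in the second line show that $n_{ab}=0$ and that $w_a$ is constant on $z_a=0$. Integrating the first line around $z_a=0$ shows that this constant is purely imaginary. Subtracting it does not change $\varrho(z_a,e^{w_a})$, so we may assume that $z_a$ divides $w_a$. Now
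$$
\varrho(z_a,e^{w_a})=\mathrm{Im}\Big(\frac{w_a}{z_a}dz_a\Big)-d\big(\log|z_a|\,\mathrm{Im}\,w_a\big)
$$
is a smooth form plus the differential of a locally bounded function. Hence $\log\|g\|$ is locally bounded on the compactification. \fb

\medskip
Formula (\ref{eq:tau}) defines a holomorphic automorphism of $\cL$ for every $u\in\C^{2n}$. For $|u|\leq1$, the function $\|\tau_uf\|$ is at most $Cr^{|u|}$ times the translate of $\|f\|$. For $\alpha\in\cZ$, let $\alpha_\epsilon$ be the average of $\tau_u\alpha$ against a smooth mollifier supported in $|u|<\epsilon$. For small $\delta$ and $\epsilon$ this form is closed, $r^\delta\alpha_\epsilon$ is bounded and integrable, and $r^\delta\alpha_\epsilon\to r^\delta\alpha$ in $L^1$ as $\epsilon\to0$.

\begin{lem}\label{lem:V}
For $\alpha\in\cZ$, the function $I\alpha$ is holomorphic in a strip around $\R^n$, and $V\alpha:=I\alpha|_{\R^n}$ lies in $L^2(\R^n)$. For a suitable $\kappa$,
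\begin{equation}
\langle V\alpha,V\beta\rangle=\lim_{\epsilon\to0}[\alpha_\epsilon,\beta]\qquad(\alpha,\beta\in\cZ).
\label{eq:lim}
\end{equation}
For each $\psi\in\cD$ there is $\alpha^\psi\in\cZ_0$ such that $V(P\alpha^\psi)=P(X,Y)\psi$ for all Laurent polynomials $P$.
\end{lem}

{\it Proof.} We first find the harmonic forms. The Zak transform
$$
\hat f(s,\theta,p)=(2\pi)^{-n/2}e^{\theta\cdot p/2\pi}\int_{[0,2\pi]^n}f\,d\varphi
$$
is unitary from $L^2(T,\cL)$ onto $L^2(\R^{3n})$. It takes $2\partial/\partial\bar\xi_j$ and $2\partial/\partial\bar\eta_j$ to
$$
D_j=\partial_{s_j}+i\partial_{\theta_j}-\frac{ip_j}{2\pi},\qquad D_j'=\partial_{p_j}-\frac{\theta_j}{2\pi}.
$$
Put $C_j=D_j-iD_j'$ and $C_j'=(D_j+iD_j')^\dagger$. These are $2n$ independent annihilation operators, with $[C_j,C_j^\dagger]=[C_j',C_j'^\dagger]=2/\pi$. With $e_j=d\bar\xi_j-i\,d\bar\eta_j$ we have $4\bar\partial=\sum_j(e_jC_j'^\dagger+e_j^*C_j)$. So, on the coefficient of a monomial in the $e_j$ and $e_j^*$, the Laplacian is a positive multiple of
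$$
\sum_j(C_j^\dagger C_j+C_j'^\dagger C_j')+\frac2\pi\big(\#\{e_j\text{ absent}\}+\#\{e_j^*\text{ present}\}\big).
$$
It has a spectral gap at $0$. Its kernel consists of the forms $f\,e_1\wedge\cdots\wedge e_n$ with
$$
(\partial_{\theta_j}+\theta_j/2\pi)\hat f=0,\qquad(\partial_{s_j}-i\partial_{p_j}-ip_j/2\pi)\hat f=0 .
$$
By the Bargmann transform \cite[Chapter 1]{Fo}, the $L^2$ solutions are
\begin{equation}
\hat f=c\,e^{-|\theta|^2/4\pi}\int_{\R^n}e^{-|s-s'|^2/4\pi+ip\cdot(s-s')/2\pi}\psi(s')\,ds',\qquad\psi\in L^2(\R^n),
\label{eq:harm}
\end{equation}
and $\psi\mapsto\hat f$ is a multiple of an isometry. Call this harmonic form $\alpha^\psi$. It satisfies $\sup\|\alpha^\psi\|\leq C\|\psi\|$, and it lies in $\cZ_0$ if $\psi\in\cD$. By Fourier inversion in $p$, we can fix $c$ so that $I\alpha^\psi=\psi$ on $\R^n$ whenever $\alpha^\psi\in\cZ$.

We have $\int_Tff'^*=\int\hat f(s,\theta,p)\overline{\hat f'(s,-\theta,p)}$, and (\ref{eq:harm}) is even in $\theta$. Hence we can fix $\kappa$ so that $[\alpha^\psi,\alpha^\chi]=\langle\psi,\chi\rangle$.

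For a form $\alpha$ in $L^1$ or $L^2$, define $V'\alpha\in L^2(\R^n)$ by $\langle V'\alpha,\chi\rangle=[\alpha,\alpha^\chi]$. The map $V'$ is bounded on both spaces. By the spectral gap, a closed $L^2$ form is $\alpha=\alpha^\psi+\bar\partial\gamma$ with $\gamma\in L^2$. Since the metric is complete, $\bar\partial\gamma$ pairs to zero with every closed $L^2$ form. Thus $\psi=V'\alpha$, and $[\alpha,\beta]=\langle V'\alpha,V'\beta\rangle$ for closed $L^2$ forms. For $\alpha,\beta\in\cZ$, apply this to $\alpha_\epsilon$ and $\beta_{\epsilon'}$. Let $\epsilon'\to0$, using that $\alpha_\epsilon$ is bounded, and then let $\epsilon\to0$. This proves (\ref{eq:lim}) with $V'$ in place of $V$.

It remains to show that $V'=V$ on $\cZ$. For $\alpha\in\cZ$, the function $I\alpha$ is integrable on a strip $|\theta|<\delta$. It is holomorphic there by Stokes' theorem on the fibres, and $I\alpha_\epsilon\to I\alpha$ locally uniformly. So we may assume $r^\delta\alpha\in L^2$.

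Conjugation by $e^{\lambda\cdot(s,p)}$ changes the creation and annihilation operators by constants. For small $\lambda$ this is a small relatively bounded perturbation of the Laplacian, analytic in $\lambda$. The resolvent on a small circle around $0$ therefore stays bounded. It follows that the harmonic projection, and $\bar\partial^\dagger$ times the Green operator, preserve exponential decay of small rate. Hence $\alpha^\psi$ and $\gamma$ decay exponentially too. Stokes' theorem gives $I(\bar\partial\gamma)=0$, so $V\alpha=\psi=V'\alpha$.

Finally, $I\alpha$ is entire for $\alpha\in\cZ_0$. Multiplying $\alpha$ by $x_j$ multiplies $I\alpha$ by $e^{\xi_j}$. By quasi-periodicity, multiplying $\alpha$ by $y_j$ shifts $\xi_j$ by $-2\pi i$ in $I\alpha$. This gives the last assertion. \fb

\medskip
We next need two estimates for a rational map $h:T\dashrightarrow(\C^\times)^l$. Put $r_h=\exp|(\log|h_j|)_j|$. Let $J_h$ be the sum of the norms of the forms $d\log h_{j_1}\wedge\cdots\wedge d\log h_{j_n}$. Then
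\begin{gather}
\int_TJ_h^2\,r^{-\epsilon}r_h^{-\epsilon}\leq C\qquad\text{for each }\epsilon>0,
\label{eq:E1}\\
\int_Tr_h^\delta\,r^{-N}<\infty\qquad\text{for small }\delta>0\text{ and large }N.
\label{eq:E2}
\end{gather}
In (\ref{eq:E1}) the constant depends only on $n$, $l$, $\epsilon$ and a bound for the degrees of the $h_j$.

Indeed, each coefficient of one of these $n$-forms is the logarithmic Jacobian of a map $T\dashrightarrow T$ made of $n$ functions $h_j$ and $n$ coordinates. Either this Jacobian vanishes identically, or the map has a degree bounded by B\'ezout's theorem. Changing variables bounds its contribution by that degree times $\int_Tr^{-\epsilon}$. This proves (\ref{eq:E1}). For (\ref{eq:E2}), use $r_h\leq\prod(|h_j|+|h_j|^{-1})$. A small power of the modulus of a rational function is integrable on $\mathbf P^{2n}$, and the Fubini--Study volume dominates a positive multiple of $r^{-N}$ times the volume of $T$.

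For $\alpha\in\cZ_0$, the Cauchy--Schwarz inequality and these two estimates give
\begin{equation}
\int_T\|\alpha\|J_h\,r_h^{\delta/3}\leq C\Big(\int_T\|\alpha\|^2r^{\delta/3}r_h^\delta\Big)^{1/2}<\infty .
\label{eq:E3}
\end{equation}

\begin{lem}\label{lem:push}
If $\alpha\in\cZ_0$, then $\phi_*\alpha\in\cZ$.
\end{lem}

{\it Proof.} A coefficient of $\phi_*\alpha$ is extracted by wedging with $\Omega$ and a constant $(0,n)$-form. Since $\phi^*\Omega=\Omega$ and $g$ is bounded, $\int\|\phi_*\alpha\|r^{\delta/3}$ is at most a constant times (\ref{eq:E3}) with $h=\phi$.

Let $\gamma$ be a smooth compactly supported $(0,n-1)$-form on $T$ with values in $\cL^{-1}$. Let $h$ consist of the components of $\phi$ and the equations $h_j$ defining $U$. Take a smooth compactly supported function $\chi$ equal to $1$ near $0$. Then $\chi_R=\chi(R^{-1}\log|h|)$ has compact support in $U$, so
$$
\int_U\bar\partial(\chi_R\,g\alpha\wedge\phi^*\gamma)\wedge\Omega=0 .
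$$
The term containing $\bar\partial\chi_R$ is at most $CR^{-1}\int\|\alpha\|J_h$. Letting $R\to\infty$ gives $\int\phi_*\alpha\wedge\bar\partial\gamma\wedge\Omega=0$. \fb

\medskip
The forms $\phi_*\alpha$ need not be square integrable. The main point is that no mass is lost in the limit (\ref{eq:lim}) along the exceptional loci.

\begin{lem}\label{lem:key}
For pairs $(\phi,g)$, $(\phi',g')$ and $\alpha,\beta\in\cZ_0$,
$$
\langle V\phi_*\alpha,V\phi'_*\beta\rangle=[\phi_*\alpha,\phi'_*\beta],
$$
and the integral on the right converges absolutely.
\end{lem}

{\it Proof.} By (\ref{eq:lim}) and Lemma \ref{lem:push}, it suffices to show that $[\tau_u\phi_*\alpha,\phi'_*\beta]$ converges absolutely for small $u$ and is continuous at $u=0$. Pull the integral back by $\tau_u\circ\phi$, and call the new integrand $k_u$. The birational maps $h(u)=\phi'^{-1}\circ\tau_u\circ\phi$ have degree bounded independently of $u$. Lemma \ref{lem:g} and $\|\beta\|\leq Cr^{-1}$ give
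$$
|k_u|\leq C\,\|\alpha\|\,r_\phi^{|u|}\,r_{h(u)}^{-1}\,J_{h(u)} .
$$
Take $\delta$ as in (\ref{eq:E2}) for $h=\phi$, and let $|u|\leq\delta/2$. By Cauchy--Schwarz and (\ref{eq:E1}) with $\epsilon=2$, every measurable $E\subset T$ satisfies
$$
\int_E|k_u|\leq C\Big(\int_E\|\alpha\|^2r^2r_\phi^\delta\Big)^{1/2},
$$
with $C$ independent of $u$ and $E$. The last integrand is a fixed integrable function, so the family $k_u$ is uniformly integrable and tight. Also $k_u\to k_0$ pointwise on a Zariski open set. Vitali's theorem gives $\int k_u\to\int k_0$. \fb

\medskip
{\it Proof of Theorem \ref{thm:main}.} Take $(\phi',g')=(\phi,g)$ in Lemma \ref{lem:key} and change variables. As $\phi$ is real and preserves $\Omega$, we get
$$
\langle V\phi_*\alpha,V\phi_*\beta\rangle=gg^*\,[\alpha,\beta]=gg^*\,\langle V\alpha,V\beta\rangle .
$$
So the nonzero constant $gg^*$ is positive. We can rescale $g$, uniquely up to $U(1)$, to make it $1$. Since $V\cZ_0\supset\cD$, formula (\ref{eq:S}) then defines an isometry of $L^2(\R^n)$.

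Omit $g$ from the notation. For two elements of $\tilde G$, a change of variables gives $[\phi_*\alpha,\phi'_*\beta]=[(\phi'^{-1}\phi)_*\alpha,\beta]$. By Lemma \ref{lem:key}, this reads
$$
S_{\phi'}^\dagger S_\phi=S_{\phi'^{-1}\phi}.
$$
For $\phi=1$ it shows that $S_{\phi'}^\dagger$ is an isometry too, so $S_{\phi'}$ is unitary. The same identity is then the group law.

For (i), put $m=x^ay^b$. We have $m\,\phi_*(P\alpha^\psi)=\phi_*(Q\alpha^\psi)$ and $(m\beta)^*=m\beta^*$. Hence $[\phi_*(P\alpha^\psi),m\alpha^\chi]=[\phi_*(Q\alpha^\psi),\alpha^\chi]$ for $\psi,\chi\in\cD$. By Lemmas \ref{lem:V} and \ref{lem:key},
$$
\langle S_\phi P(X,Y)\psi,X^aY^b\chi\rangle=\langle S_\phi Q(X,Y)\psi,\chi\rangle .
$$
Since $\cD$ is a core, this is (\ref{eq:Ad}).

For (ii), formula (\ref{eq:S}) shows that $\tau_u$ acts by $\psi(s)\mapsto e^{iu''\cdot s/2\pi}\psi(s-u')$. A monomial map normalizes the translations, so it acts by a metaplectic operator times a Weyl operator. A non-scalar Weyl operator rescales some monomial, which (i) excludes. The map (c) translates each fibre of $I$, and its $g$ is constant on the fibres. So it acts as multiplication by $g$.

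For (iii), the Weyl operators act irreducibly. If $S_\phi$ is a scalar, then (i) gives $mP=Q$ for every monomial $m$, so $\phi=1$. \fb

\section{Generic $q$: letters which do not $q$-commute}\label{sec:gen}

From now on $i,j\in I$. Let $k$ be a field of characteristic zero, and let $q^{1/2}\in k$ be transcendental over $\mathbf Q$. Put $q_i=q^{d_i}$, where the positive integers $d_i$ make $d_ia_{ij}$ symmetric. Fix $\ve_i\in k$. Define polynomials $\Pi_{i,N}(L,R)$, for $N\geq0$, by
$$
\Pi_{i,N}(L,\,z+\ve_i^2z^{-1})=\prod_{r=N,N-2,\dots,-N}(L-q_i^rz-\ve_i^2q_i^{-r}z^{-1}).
$$
The factors with indices $\pm r\neq0$ multiply to
$$
L^2+R^2-(q_i^r+q_i^{-r})LR+\ve_i^2(q_i^r-q_i^{-r})^2,
$$
so $\Pi_{i,N}$ is symmetric up to sign.

Given letters $B_i$, write $L_i$ and $R_i$ for left and right multiplication by $B_i$. We impose
\begin{equation}
\Pi_{i,-a_{ij}}(L_i,R_i)\,B_j=0\qquad(i\neq j).
\label{eq:Serre}
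\end{equation}
For $\ve_i=0$ these are the $q$-Serre relations. In general they are the relations of the generalized $q$-Onsager algebras, or split $\imath$quantum groups \cite{Le,BB,Kolb,CLW}. The Hamiltonians are
$$
\Psi_i^{(n)}=\prod_{r=0}^{n-1}\big(B_i+\ve_i(q_i^{r+1/2}+q_i^{-r-1/2})\big)\qquad(n\geq0).
$$
For $\ve_i=1$ and $B_i=q_i^{1/2}F_i+q_i^{-1/2}F_i^{-1}$, the product (\ref{eq:Psi}) with base $q_i$ satisfies $\Psi(q_i^n,F_i)=q_i^{n^2/2}\Psi_i^{(n)}$. So these are Hasegawa's Hamiltonians at $a_i=q_i^n$.

Let $W$ act on $\lambda\in\Z^I$ by $(s_i\lambda)_j=\lambda_j-a_{ji}\lambda_i$. For a skew field $\mathbf F$ with $k$ in its center, let $\mathbf F(a)$ be obtained by adjoining central indeterminates $a_i$. Call a subset of $\Z^I$ \emph{thin} if a nonzero element of $\mathbf F[a]$ vanishes on it under $a_i=q_i^{\lambda_i}$. Thin sets are stable under finite unions and under $W$, and $\Z_{>0}^I$ is not thin. An element $x\in\mathbf F(a)$ has values $x(\lambda)\in\mathbf F$ off a thin set. It is determined by its values on $\Z_{>0}^I$ minus any thin set.

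\begin{thm}\label{thm:gen}
Suppose that the $B_i$ satisfy (\ref{eq:Serre}).
\begin{enumerate}
\item[(i)] Let $\lambda\in\Z_{>0}^I$, let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and put $n_t=(s_{i_{t-1}}\cdots s_{i_1}\lambda)_{i_t}$. Then $\Psi_{i_1}^{(n_1)}\cdots\Psi_{i_l}^{(n_l)}$ depends only on $w$ and $\lambda$.
\item[(ii)] Let the $B_i$ be transcendental over $k$ and lie in a skew field $\mathbf F$. Assume that $\mathbf F$ is generated, as a skew field over $k$, by elements which for each $i$ are killed by some $\Pi_{i,N}(L_i,R_i)$; for instance, by the $B_j$. Then there are unique automorphisms $s_i$ of $\mathbf F(a)$ with
\begin{equation}
(s_ix)(\lambda)=\Psi_i^{(\lambda_i)}\,x(s_i\lambda)\,\big(\Psi_i^{(\lambda_i)}\big)^{-1}
\label{eq:si}
\end{equation}
for $\lambda_i\geq0$, off a thin set. They define an action of $W$, with $s_i(a_j)=a_ja_i^{-a_{ij}}$.
\end{enumerate}
\end{thm}

{\bf Remark}\quad Suppose $F_iF_j=q_i^{\pm a_{ij}}F_jF_i$ for $i\ne j$, with $\ve_i=1$ and $B_i$ as above. Let $z$ be right multiplication by $q_i^{1/2}F_i$. Then one linear factor of $\Pi_{i,-a_{ij}}(L_i,R_i)$ kills $F_j$, and one kills $F_j^{-1}$. So the theorem applies, and (\ref{eq:ratio}) below gives the formulas of Theorem \ref{thm:H}. The types $B_2$ and $G_2$ need no separate computation. For $\ve_i=0$ we have $\Psi_i^{(n)}=B_i^n$, which is the construction of \cite{Ku}. \fb
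\medskip

{\it Proof of (i).} As in \cite{Ku}, the starting point is the Verma identity. We transfer it to a coideal subalgebra, over which Verma modules are free.

Let $\mathbf U$ be the quantum group with generators $e_i,f_i,K_i^{\pm1}$ and coproduct $\Delta e_i=e_i\otimes1+K_i\otimes e_i$, $\Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i$. Put
$$
b_i=f_i+c_ie_iK_i^{-1},\qquad c_i=-q_i^{-1}\ve_i^2(q_i-q_i^{-1})^2 .
$$
Then $\Delta b_i=b_i\otimes K_i^{-1}+1\otimes b_i$. Let $M_N$ be the simple $(N+1)$-dimensional module of the $i$th copy of quantum $\mathfrak{sl}_2$. We have (cf.\ \cite{Koo})
\begin{equation}
\det\big(L-b_i-RK_i^{-1}\mid M_N\big)=\Pi_{i,N}(L,R).
\label{eq:char}
\end{equation}
For $N\leq1$ this is a direct computation. On $M_N\otimes M_1$ the element $b_i+RK_i^{-1}$ acts as $(b_i+RK_i^{-1})\otimes K_i^{-1}+1\otimes b_i$. Triangularize the first factor and apply the case $N=1$. Since $M_N\otimes M_1=M_{N+1}\oplus M_{N-1}$, (\ref{eq:char}) follows by induction.

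Next we show that the $b_i$ satisfy (\ref{eq:Serre}). Use the adjoint action $\mathrm{ad}(u)x=\sum u_{(2)}xS^{-1}(u_{(1)})$, where $S$ is the antipode. It gives
$$
b_ix=\mathrm{ad}(b_i)x+\big(\mathrm{ad}(K_i^{-1})x\big)b_i .
$$
Let $j\neq i$ and $N=-a_{ij}$. For the $i$th copy of $\mathfrak{sl}_2$, the element $f_j$ is a highest weight vector of weight $N$, and $e_jK_j^{-1}$ is a lowest weight vector of weight $-N$. By the $q$-Serre relations, each generates a copy of $M_N$. On the image of $M_N\otimes k[R_i]$ in $\mathbf U$, the operator $L_i$ is thus induced by the matrix $b_i+R_iK_i^{-1}$. By (\ref{eq:char}) and the Cayley--Hamilton theorem, $\Pi_{i,N}(L_i,R_i)$ kills both elements, and hence $b_j$.

Let $\mathbf B$ be the algebra defined by (\ref{eq:Serre}), filtered by degree. The leading terms of (\ref{eq:Serre}) are the $q$-Serre relations, so $\mathbf U^-$ surjects onto $\mathrm{gr}\,\mathbf B$. Let $\mathbf U^-v$ be a Verma module. Suppose that $\mathbf B$ acts on it with $B_i-f_i$ not raising the degree. Then $\mathbf U^-\to\mathrm{gr}\,\mathbf B\to\mathbf U^-v$ is the standard bijection. Therefore
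\begin{equation}
\mathbf B\to\mathbf U^-v,\quad x\mapsto xv,\quad\text{is bijective.}
\label{eq:free}
\end{equation}
In particular $B_i\mapsto b_i$ embeds $\mathbf B$ in $\mathbf U$, and $\Delta\mathbf B\subset\mathbf B\otimes\mathbf U$.

Put $\kappa_i=-\ve_i(q_i^{1/2}+q_i^{-1/2})$. Comparing roots gives
\begin{equation}
\Pi_{i,n-1}(B_i,\kappa_i)=\Psi_i^{(n)}\qquad(n\geq1).
\label{eq:PiPsi}
\end{equation}
The right side has the factor $B_i-\kappa_i$, so $B_i\mapsto\kappa_i$ is a character $\chi$ of $\mathbf B$. We now let $\mathbf B$ act on Verma modules through $(\chi\otimes1)\Delta$, that is, by $B_i\mapsto b_i+\kappa_iK_i^{-1}$. Statement (\ref{eq:free}) applies to this action.

Let $v'$ be a singular vector with $K_iv'=q_i^{n-1}v'$, where $n\geq1$. Then $k[f_i]v'$ is free over $k[B_i]$ on $v'$. Its submodule $k[f_i]f_i^nv'$ is generated over $k[B_i]$ by $f_i^nv'$, and the quotient is $M_{n-1}$. Hence $f_i^nv'$ is obtained by applying to $v'$ the characteristic polynomial of $B_i$ on $M_{n-1}$. By (\ref{eq:char}) and (\ref{eq:PiPsi}),
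$$
f_i^nv'=\Psi_i^{(n)}v',
$$
and this vector is again singular. Choose $v$ with $K_iv=q_i^{\lambda_i-1}v$ and iterate:
$$
\Psi_{i_l}^{(n_l)}\cdots\Psi_{i_1}^{(n_1)}v=f_{i_l}^{n_l}\cdots f_{i_1}^{n_1}v .
$$
The quantum Verma identity \cite[39.3.7]{L} says that the right side is independent of the reduced word. By (\ref{eq:free}), so is the product of the $\Psi$'s in $\mathbf B$. Finally, apply the anti-automorphism of $\mathbf B$ fixing the $B_i$, which exists by the symmetry of $\Pi_{i,N}$. \fb

\medskip
{\it Proof of (ii).} Fix $i$, and let $\psi_n(z)$ be the value of $\Psi_i^{(n)}$ at $B_i=z+\ve_i^2z^{-1}$. Then $\psi_n(z)=z^{-n}\prod_{r=-n}^{n-1}(z+\ve_iq_i^{r+1/2})$, so
\begin{equation}
\frac{\psi_n(q_iz)}{\psi_n(z)}=\frac{aq_i^{1/2}z+\ve_i}{q_i^{1/2}z+a\ve_i},\qquad a=q_i^n .
\label{eq:ratio}
\end{equation}
Hence each $\psi_n(q_i^rz)/\psi_n(z)$ is a rational function of $a$ and $z$, which is inverted by $a\mapsto a^{-1}$. Interpolate these functions at the $N+1$ distinct roots of $\Pi_{i,N}$. We obtain a polynomial $m(a)$ in $L$ such that, modulo $\Pi_{i,N}(L,R)$,
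$$
m(q_i^n)\equiv\Psi_i^{(n)}(L)/\Psi_i^{(n)}(R),\qquad m(a)\,m(a^{-1})\equiv1 .
$$
Its coefficients lie in $k(a,R)$, because their values at all $a=q_i^n$ lie in $k(R)$. If $\Pi_{i,N}(L_i,R_i)x=0$, then $\Psi_i^{(n)}x(\Psi_i^{(n)})^{-1}$ is therefore the value at $a_i=q_i^n$ of $m(a_i)x\in\mathbf F(a_i)$.

The elements of $\mathbf F$ whose conjugates depend rationally on $q_i^n$, for large $n$, form a skew subfield. It contains the generators, so it is $\mathbf F$. Thus (\ref{eq:si}) defines a homomorphism $\mathbf F[a]\to\mathbf F(a)$. It is injective by (\ref{eq:si}), so it extends to $\mathbf F(a)$. It fixes $B_i$ and inverts $a_i$. On a generator we get $s_i^2(x)=m(a_i^{-1})m(a_i)x=x$, so $s_i^2=1$.

For $\lambda\in\Z_{>0}^I$ off a thin set, $(s_{i_1}\cdots s_{i_l}x)(\lambda)$ is the conjugate of $x(w^{-1}\lambda)$ by the product in (i). The braid relations follow. \fb

\section{The discrete Painlev\'e equations}\label{sec:P}

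{\bf Example}\quad In affine type, (\ref{eq:free}) gives $\mathrm{gr}\,\mathbf B=\mathbf U^-$. So $\mathbf B$ is a domain of subexponential growth, hence an Ore domain (cf.\ \cite{Ku}). Theorem \ref{thm:gen} applies to its skew field of fractions. Suppose $a_{ij}=-1$ and $q_i=q$, and write $[c]=(c-c^{-1})/(q-q^{-1})$. The interpolation above gives
\begin{multline*}
s_i(B_j)=\Big([a_i]B_iB_j+[q/a_i]B_jB_i+\ve_i(q^{1/2}+q^{-1/2})B_j\Big)\\
\times\Big(B_i+\ve_i(q^{1/2}a_i^{-1}+q^{-1/2}a_i)\Big)^{-1}.
\end{multline*}
A lattice translation in $W$ defines a quantum discrete system of Painlev\'e type, which commutes with the reflections in the roots orthogonal to it. At $\ve_i=0$ we recover Kuroki's system. For $q$-commuting letters and $\ve_i=1$, the same formula describes Hasegawa's. \fb

\medskip
{\bf Example}\quad For the $q$-Painlev\'e VI equation of \cite{H}, take $n=1$ and $\hbar=2\pi$ in Section \ref{sec:sd}. The two letters of \cite{H} are then $-X$ and $-Y$. Let the parameters be positive, and put $b=a_4/a_5$. The reflection $s_3$ becomes
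$$
y\mapsto a_3^{-2}\,\frac{1-a_3^2bx}{1-a_3^{-2}bx}\,y .
$$
This map lies in $G$, and its operator is multiplication by
$$
a_3^{-\sqrt{-1}\,s/\pi}\,\frac{\Phi(s+\log(a_3^2b))}{\Phi(s+\log(a_3^{-2}b))}.
$$
The reflection $s_2$ and the map $(x,y)\mapsto(x^{-1},y^{-1})$ lie in $G$ as well. So the time evolution and its $W(D_4^{(1)})$ symmetries have unitary Hamiltonians, satisfying all their relations up to phases. Here a factorization into mutations is available, as in \cite{FG,BGM}. Formula (\ref{eq:S}) gives each iterate of the flow by one integral, without using it. \fb

\medskip
We have not constructed Hamiltonians for arbitrary birational maps when $\hbar\neq2\pi$. The proof of Theorem \ref{thm:main} uses that the letters commute on $\cD$, so that they act on an ordinary line bundle. Whether the whole group $G$ has such a representation for every $\hbar>0$ is left open here.

\end{document}
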